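# The spectral threshold and sharp large deviations for additive functionals of symmetric Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchida proved that the spectral function of a geometric $\alpha$-stable process on $\mathbb R^d$, perturbed by a Green-tight measure, is differentiable when $\alpha<d\le2\alpha$. We give a necessary and sufficient criterion for all symmetric Lévy processes with transition densities, and we remove Green-tightness from the differentiability theorem. We prove an optimal bound at the critical coupling that assumes no decay of the measure, and we find the exact critical behaviour for Green-tight measures. We then obtain exact large deviation asymptotics for the associated additive functional, including below and at the dynamical phase transition.

## 1. Introduction

### 1.1 Setting

Let $X$ be a symmetric Lévy process on $\mathbb R^d$ with $\mathbb E_0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. Our only standing assumption is that $X_t$ has a density $p_t$, possibly unbounded, for every $t>0$. Examples are Brownian motion, stable processes, and the geometric stable processes, for which $\psi(\xi)=\log(1+|\xi|^\alpha)$ with $0<\alpha\le2$.

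Write $\bar d\xi=(2\pi)^{-d}d\xi$ and $\mu(f)=\int f\,d\mu$. The Dirichlet form is $\mathcal E(u)=\int\psi|\hat u|^2\bar d\xi$, with domain $\mathcal F\subset L^2(dx)$. Put $G_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$ and $G=G_0$. These kernels act by convolution. Define
$$
J_k=\int_{|\xi|<1}\frac{\bar d\xi}{\psi^k},\qquad
\Delta(\lambda)=\int_{|\xi|<1}\frac{\lambda\,\bar d\xi}{\psi(\psi+\lambda)}.
$$
The process is transient if and only if $J_1<\infty$. The condition $J_2<\infty$ is called strong transience. For geometric stable processes, $J_k<\infty$ if and only if $d>k\alpha$.

We use three classes of nonzero positive Radon measures.

* $\mathcal K$ is the Kato class: $\|G_\lambda\mu\|_\infty\to0$ as $\lambda\to\infty$.
* $\mathcal K_0$ consists of the $\mu\in\mathcal K$ with $\mu(B(x,1))\to0$ as $|x|\to\infty$, at any rate.
* For transient $X$, the Green-tight class $\mathcal K_\infty$ consists of the $\mu\in\mathcal K$ with $G\mu$ bounded and $\|G(1_{\{|x|>R\}}\mu)\|_\infty\to0$ as $R\to\infty$.

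We have $\mathcal K_\infty\subset\mathcal K_0$, since $G$ is bounded below on balls. The class $\mathcal K_\infty$ contains every measure allowed in [Ts26]. For a geometric stable process, $(1+|x|)^{-\delta}dx$ lies in $\mathcal K_0$ for all $\delta>0$, but is not Green-tight if $\delta\le\alpha$.

The spectral function and the critical coupling are
$$
C(\theta)=\sup\{\theta\mu(u^2)-\mathcal E(u):u\in\mathcal F,\ \|u\|_2=1\},\qquad
\theta_c=\inf\{\theta>0:C(\theta)>0\}.
$$
Let $A_t$ be the positive continuous additive functional with Revuz measure $\mu$.

### 1.2 The best previous results

*Differentiability.* This was proved for Brownian motion with $d\le4$ by Takeda and Tsuchida [Ta03, TT04]. For transient isotropic stable processes it holds exactly when $d\le2\alpha$, and signed measures are allowed [TT07]. Relativistic stable processes are treated in [Ts08]. The main theorem of [Ts26] covers geometric stable processes with $\alpha<d\le2\alpha$. In the transient case these results assume Green-tightness.

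*Threshold behaviour.* For relatively form-compact perturbations, Simon [Si] showed that an eigenvalue can be absorbed at a linear rate only if the threshold is itself an eigenvalue. Exact rates were found by Klaus and Simon [KS] for the Laplacian with short-range potentials, and by Wada [Wa] for isotropic stable processes. Both use expansions of the resolvent kernel.

*Large deviations.* Chen and Tsuchida [CT] proved a logarithmic large deviation principle for general symmetric processes, so we claim no novelty at that scale. Exact asymptotics of Bahadur–Rao type [BR] are known for ergodic processes [KM].

Budway, Sasada and Shkolnikov [BSS] recently obtained exact asymptotics above, at and below a dynamical phase transition. They treat one-dimensional Brownian motion with drift and bounded compactly supported potentials, and discuss extensions to processes with a spectral gap. They state that they do not expect their arguments to cover Brownian motion in $d\ge5$, where a transition was predicted in [KKA].

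### 1.3 New results

Let $\rho_R(x)=\mu(B(x,R))/|B(0,R)|$. The upper and lower uniform densities of $\mu$ are
$$
\rho_+=\lim_{R\to\infty}\sup_x\rho_R(x),\qquad \rho_-=\lim_{R\to\infty}\inf_x\rho_R(x).
$$
The proof of Theorem 1 shows that these limits exist.

**Theorem 1 (no decay assumed).** Let $\mu\in\mathcal K$.

(a) $C'(0\pm)=\rho_\pm$.

(b) If $\theta_c>0$, then $X$ is transient and there is $c<\infty$ such that
$$
\Delta(C(\theta))\le c\,(\theta-\theta_c)\qquad\text{for all }\theta>\theta_c.
$$

(c) If $J_2=\infty$, then $C'(\theta_c\pm)=\rho_\pm$. In that case $C$ is differentiable at $\theta_c$ if and only if $\rho_+=\rho_-$.

**Theorem 2 (the differentiability criterion).**

(a) $C\in C^1(\mathbb R)$ for every $\mu\in\mathcal K_0$ if and only if $J_2=\infty$.

(b) Let $\mu$ be any signed measure with $|\mu|\in\mathcal K_\infty$. Then $C\in C^1(\mathbb R)$ if and only if $J_2=\infty$.

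The next theorem shows that the order in Theorem 1(b) is attained by every Green-tight measure.

**Theorem 3 (the threshold law).** Let $\mu\in\mathcal K_\infty$. Then $\theta_c>0$, and there is a unique bounded continuous $h>0$ with $h=\theta_cG(h\mu)$ and $\mu(h^2)=1$. Moreover $M:=\mu(h)<\infty$.

(a) If $J_2=\infty$, then $\theta-\theta_c\sim\theta_c^2M^2\,\Delta(C(\theta))$ as $\theta\downarrow\theta_c$.

(b) If $J_2<\infty$, then $h\in L^2(dx)$ and $C'(\theta_c+)=\|h\|_2^{-2}$.

No regular variation or isotropy is needed here. For explicit formulas, suppose that
$$
\psi(\xi)\sim c_0|\xi|^\alpha\quad(\xi\to0),\qquad d>\alpha. \tag{R}
$$
Geometric stable processes with $d>\alpha$ satisfy (R) with $c_0=1$. Put
$$
\gamma=\frac d\alpha-1,\qquad
L=\frac{|S^{d-1}|\,\theta_c^2M^2}{(2\pi)^d\,\alpha\,c_0^{d/\alpha}},\qquad
L_\gamma=\frac{\pi L}{|\sin\pi\gamma|}\quad(\gamma\notin\mathbb Z).
$$
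Then, as $\delta\downarrow0$,
$$
C(\theta_c+\delta)\sim
\begin{cases}
(\delta/L_\gamma)^{\alpha/(d-\alpha)},&\alpha<d<2\alpha,\\
\delta/(L\log(1/\delta)),&d=2\alpha,\\
\delta/\|h\|_2^2,&d>2\alpha.
\end{cases}\tag{1}
$$

Finally, set
$$
a_c=C'(\theta_c+),\qquad a_*=\lim_{\theta\to\infty}C(\theta)/\theta,\qquad I(a)=\sup_\theta\,(a\theta-C(\theta)).
$$
Note that $I(a)=\infty$ for $a>a_*$.

**Theorem 4 (sharp large deviations).** Fix $x\in\mathbb R^d$ and let $t\to\infty$.

(a) Let $\mu\in\mathcal K_0$ and $a_c<a<a_*$. There is a unique $\theta>\theta_c$ with $C'(\theta)=a$. The positive $L^2$-normalized ground state $u_\theta$ of $\mathcal E-\theta\mu$ is continuous and integrable, and
$$
\mathbb P_x(A_t>at)\sim\frac{u_\theta(x)\int u_\theta\,dy}{\theta\sqrt{2\pi C''(\theta)t}}\;e^{-tI(a)}.
$$
If $J_2=\infty$, then $a_c=0$, so this covers all $0<a<a_*$.

(b) Let $\mu\in\mathcal K_\infty$, $J_2<\infty$ and $0<a<a_c$. Then
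$$
\mathbb P_x(A_t>at)\sim Mh(x)\,e^{-\theta_cat}.
$$
Conditionally on $\{A_t>at\}$,
$$
\sup_{r\ge0}\big|A_{rt}/t-\min(a_cr,a)\big|\to0\quad\text{in probability}.
$$

(c) Let $\mu\in\mathcal K_\infty$ and assume (R) with $d>2\alpha$. Put $\beta=\min(\gamma,2)$. Let $Z_\beta$ be the centred stable variable with $\mathbb Ee^{-qZ_\beta}=e^{q^\beta}$ for $q\ge0$. With the constant $b>0$ of (12), put
$$
\ell_t=\begin{cases}
(a_cL_\gamma t)^{1/\gamma},&2\alpha<d<3\alpha,\\
(\tfrac12a_cL\,t\log t)^{1/2},&d=3\alpha,\\
(a_cbt)^{1/2},&d>3\alpha.
\end{cases}
$$
For fixed $y\in\mathbb R$ and $s=a_c(t-y\ell_t)$,
$$
\mathbb P_x(A_t>s)\sim Mh(x)\,\mathbb P(Z_\beta\le y)\,e^{-\theta_cs}.
$$
In particular,
$$
\mathbb P_x(A_t>a_ct)\sim\max\Big\{\frac{\alpha}{d-\alpha},\frac12\Big\}\,Mh(x)\,e^{-\theta_ca_ct}.
$$

Theorem 2 contains the main theorem of [Ts26] and proves its converse. Theorems 1 and 2(a) go beyond the cited differentiability theorems even for Brownian motion.

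Theorem 4 gives the sharp asymptotics and the phase transition for Brownian occupation times in $d\ge5$, the case left aside in [BSS]. For $d=5$ the critical window has width $t^{2/3}$ and a non-Gaussian profile. The factor at $a_c$ is then $2/3$, whereas it is $1/2$ in [BSS].

## 2. Preliminaries

Since $p_t\in L^1$, the continuous function $\psi$ is positive off the origin and tends to infinity. We use the lower semicontinuous versions $p_t=p_{t/2}*p_{t/2}$, and write $P_tf=p_t*f$. Each $p_t$ is positive near $0$. By the Chapman–Kolmogorov equation, $p_t(x)>0$ for each $x$ and all large $t$. Hence $G_\lambda>0$ everywhere.

Write $\mathcal E_\lambda=\mathcal E+\lambda\|\cdot\|_2^2$, and take elements of $\mathcal F$ quasi-continuous. We use the following standard facts for $\mu\in\mathcal K$; see [FOT, SV, AM].

**(F1)** For every $x$ and every Borel $f\ge0$,
$$
\mathbb E_x\int_0^\infty e^{-\lambda t}f(X_t)\,dA_t=G_\lambda(f\mu)(x)=:K_\lambda f(x).
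$$
Also $\varepsilon(t):=\sup_x\mathbb E_xA_t\to0$ as $t\downarrow0$, and $\sup_x\mathbb E_xe^{rA_t}<\infty$ for all $r,t>0$.

**(F2)** We have $\mu(u^2)\le\|G_\lambda\mu\|_\infty\mathcal E_\lambda(u)$. For $\lambda>0$, the trace map $\iota:(\mathcal F,\mathcal E_\lambda)\to L^2(\mu)$ has adjoint $f\mapsto G_\lambda(f\mu)$, so $\iota\iota^*=K_\lambda$. For $\mu\in\mathcal K_\infty$ this also holds at $\lambda=0$, with $\mathcal F$ replaced by its $\mathcal E$-completion $\mathcal F_e$. The Fourier transform embeds $\mathcal F_e$ isometrically in $L^2(\psi\,\bar d\xi)$.

**(F3)** For real $z$, the operators $T_z(t)f(x)=\mathbb E_x[e^{zA_t}f(X_t)]$ form the semigroup $e^{-tH_z}$ of the closed form $\mathcal E-z\mu$ on $\mathcal F$. The same holds for signed $\mu$ with $|\mu|\in\mathcal K$.

By (F2), $C$ is finite. It is convex and nondecreasing. For $\phi\in C_c^\infty$, the functions
$$
\phi_{R,x}=R^{-d/2}\phi((\cdot-x)/R)
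$$
have the same $L^2$ norm as $\phi$, and $\mathcal E(\phi_{R,x})\to0$ as $R\to\infty$, uniformly in $x$. Thus $C(0)=0$.

For $\lambda\ge0$ put
$$
\Theta(\lambda)=\inf\{\mathcal E_\lambda(u):u\in\mathcal F,\ \mu(u^2)=1\},\qquad\kappa(\lambda)=1/\Theta(\lambda).
$$
The function $\Theta$ is concave, nondecreasing, upper semicontinuous and unbounded. It is therefore continuous and strictly increasing. Since $C(\theta)\le\lambda$ if and only if $\theta\le\Theta(\lambda)$,
$$
\theta_c=\Theta(0),\qquad C=0\text{ on }[0,\theta_c],\qquad C=\Theta^{-1}\text{ on }[\theta_c,\infty). \tag{2}
$$
By (F2) and Plancherel's theorem we have the Birman–Schwinger formula
$$
\kappa(\lambda)=\|K_\lambda\|_{L^2(\mu)\to L^2(\mu)}=\sup_\nu\int\frac{|\hat\nu|^2}{\psi+\lambda}\,\bar d\xi. \tag{3}
$$
The supremum is over $\nu=f\mu$ with $f\ge0$ compactly supported and $\mu(f^2)=1$. The case $\lambda=0$ follows by monotone convergence, with the value $\infty$ allowed.

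An integral operator with a symmetric kernel has the same norm on $L^1$ and $L^\infty$, and this norm dominates its $L^2$ norm. We use this repeatedly.

**Lemma 5.** Let $m$ be a Radon measure. Let $P,D$ be integral operators with symmetric complex kernels, bounded on $L^\infty(m)$. Suppose that $|Df(x)|\le\delta(x)\|f\|_\infty$, where $\delta(x)\to0$ as $|x|\to\infty$. If $f\in L^\infty(m)$ and $(P+D)f=\zeta f$ with $|\zeta|>\|P\|$, then $f\in L^1(m)$.

*Proof.* Let $\chi=1_{\{|x|>R\}}$. For large $R$, the operator $S=P+\chi D\chi$ has norm less than $|\zeta|$ on both $L^\infty$ and $L^1$. Moreover
$$
(\zeta-S)f=(1-\chi)Df+\chi D((1-\chi)f)\in L^1\cap L^\infty.
$$
The Neumann series for $(\zeta-S)^{-1}$ converges in both spaces. ∎

The next device is taken from the classical proof of the local limit theorem [Br, Ch. 10]. Let
$$
w(y)=y^{-2}\big(\sin^2y+\sin^2(\sqrt2\,y)\big),\qquad w_v(y)=e^{ivy}w(y).
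$$
The function $w$ is continuous, integrable and strictly positive. Each $w_v$ has the form $\int\phi_v(\eta)e^{i\eta y}d\eta$, where $\phi_v\in C_c(\mathbb R)$ and $2\pi\phi_v(0)=\int w_v\,dy$.

**Lemma 6.** Let $n_j$ be positive measures on $\mathbb R$ with $\int w_v\,dn_j\to c\int w_v\,dy$ for all $v\in\mathbb R$. Then $n_j\to c\,dy$ vaguely.

*Proof.* By Lévy's continuity theorem, $w\,n_j\to c\,w\,dy$ weakly. Divide by $w$. ∎

## 3. Proof of Theorem 1

**Part (a).** Let $0\ne\theta_n\to0$. Choose normalized $u_n\in C_c^\infty$ with
$$
\theta_n\mu(u_n^2)-\mathcal E(u_n)\ge C(\theta_n)-\theta_n^2.
$$
Since $\mu(u_n^2)\le\kappa(1)(1+\mathcal E(u_n))$, we get $\mathcal E(u_n)\to0$. The probability measures $|\hat u_n|^2\bar d\xi$ therefore converge weakly to $\delta_0$.

Fix $R$. It follows that $\mathcal E_1(u_n(\cdot+y)-u_n)\to0$ uniformly for $|y|\le R$. By (F2), $\mu(u_n(\cdot+y)^2)-\mu(u_n^2)\to0$ uniformly for these $y$. Averaging over $y$ gives
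$$
\mu(u_n^2)=\int u_n^2\rho_R\,dx+o(1).
$$
Now use $C(\theta_n)\le\theta_n\mu(u_n^2)+\theta_n^2$, first with $\theta_n>0$ and then with $\theta_n<0$. We obtain
$$
C'(0+)\le\sup\rho_R,\qquad C'(0-)\ge\inf\rho_R\qquad\text{for every }R.
$$

For the reverse bounds, let $\chi=1_{B(0,1)}/|B(0,1)|$. If $\theta>0$, choose a normalized $\phi\in C_c^\infty$ with $\phi^2\ge(1-\epsilon)\chi$, and test with $\phi_{R,x}$. Letting $R\to\infty$ and then $\epsilon\to0$ gives $C(\theta)/\theta\ge\limsup_R\sup\rho_R$. If $\theta<0$, choose instead $\phi^2\le(1+\epsilon)\chi$. This gives $C(\theta)/\theta\le\liminf_R\inf\rho_R$. Hence the limits $\rho_\pm$ exist and (a) holds.

**Part (b).** Here $\kappa(0)<\infty$. For $\nu$ as in (3), $\hat\nu$ is continuous and $\hat\nu(0)>0$. Thus $J_1<\infty$.

Choose $\Lambda$ with $\kappa(\Lambda)\le\kappa(0)/4$. Choose a smooth probability density $k$, supported in the unit ball, with $\hat k\ge0$ everywhere and $\hat k\ge1/2$ on the bounded set $\{\psi\le\Lambda\}$. The convolution square of a narrow even bump will do. Then
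$$
\frac1\psi\le\frac{2\hat k}{\psi}+\frac2{\psi+\Lambda}. \tag{4}
$$
Also $\|Gk\|_\infty\le\int\hat k\,\psi^{-1}\bar d\xi<\infty$.

Let $g_j$ be the centred Gaussian density with covariance $j$ times the identity. Put
$$
D_\lambda=\int_0^\infty(1-e^{-\lambda t})p_t\,dt=\lambda G*G_\lambda,\qquad W_\lambda=g_2*D_\lambda.
$$
The key estimate is
$$
W_\lambda(x)\ge2c_1\Delta(\lambda)\,Gk(x)\qquad(x\in\mathbb R^d,\ \lambda>0), \tag{5}
$$
for some $c_1>0$.

For $|x|\le1$ we have $g_2(x-y)\ge c\,g_1(y)$ for all $y$. Hence, for such $x$,
$$
W_\lambda(x)\ge c\int\hat g_1\frac{\lambda}{\psi(\psi+\lambda)}\,\bar d\xi\ge c\,e^{-1/2}\Delta(\lambda).
$$
As $Gk$ is bounded, (5) holds on the closed unit ball. Let $T$ be the entrance time of this ball. The function $W_\lambda=G(\lambda G_\lambda g_2)$ is the potential of a nonnegative function, and $k$ vanishes outside the ball. The strong Markov property gives
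$$
W_\lambda(x)\ge\mathbb E_x[W_\lambda(X_T);T<\infty],\qquad Gk(x)=\mathbb E_x[Gk(X_T);T<\infty].
$$
This proves (5) everywhere. Since $\Delta\le J_1$, we may decrease $c_1$ so that $c_1\Delta\le1$.

Take $\nu$ as in (3), and write $e(\lambda)=\int|\hat\nu|^2(\psi+\lambda)^{-1}\bar d\xi$. We use $\hat g_2\le1$, then (5) and the positivity of $\nu$, and then (4):
$$
\begin{aligned}
e(0)-e(\lambda)&\ge\iint W_\lambda(x-y)\,\nu(dx)\nu(dy)\\
&\ge2c_1\Delta(\lambda)\int|\hat\nu|^2\frac{\hat k}{\psi}\,\bar d\xi
\;\ge\; c_1\Delta(\lambda)\big(e(0)-\tfrac12\kappa(0)\big).
\end{aligned}
$$
Since $e(0)\le\kappa(0)$, it follows that $e(\lambda)\le\kappa(0)(1-c_1\Delta(\lambda)/2)$. Take the supremum over $\nu$ and put $\lambda=C(\theta)$. By (2) and (3),
$$
\Delta(C(\theta))\le\frac2{c_1}\Big(1-\frac{\theta_c}{\theta}\Big)\le\frac{2(\theta-\theta_c)}{c_1\theta_c}.
$$

**Part (c).** If $\theta_c=0$, this is (a). If $\theta_c>0$, then (a) and (2) give $\rho_\pm=0=C'(\theta_c-)$. Since $\Delta(\lambda)/\lambda\uparrow J_2=\infty$ as $\lambda\downarrow0$, part (b) gives $C(\theta)=o(\theta-\theta_c)$. ∎

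## 4. The supercritical regime

In this section $\mu\in\mathcal K_0$. Let $C_b$ be the space of complex bounded continuous functions, and write $T_z=T_z(1)$. Working on $C_b$ avoids any use of ultracontractivity.

By (F1), $z\mapsto T_z(t)$ is entire in the operator norm on bounded functions. The forms $\mathcal E-z\mu$ are a holomorphic family of type (B), so $e^{-tH_z}$ is entire as well [Ka, Chs. VII and IX]. By the identity theorem, (F3) and the symmetry of the kernel of $T_z(t)$ extend to complex $z$.

**Proposition 7.** Let $\theta>\theta_c$.

(i) The number $e^{C(\theta)}$ is an algebraically simple eigenvalue of $T_\theta$ on $C_b$, and the rest of the spectrum lies in a strictly smaller disc. The spectral projection is $f\mapsto u_\theta\int u_\theta f\,dy$, where $0<u_\theta\in C_b\cap L^1$.

(ii) For real $\eta\ne0$, the spectral radius of $T_{\theta+i\eta}$ on $C_b$ is less than $e^{C(\theta)}$.

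(iii) $C$ is analytic near $\theta$, and $C''(\theta)>0$.

*Proof. Step 1: compactness.* First, $\mathbb E_xA_1\to0$ as $|x|\to\infty$. Indeed,
$$
\mathbb E_xA_1\le\varepsilon(s)+e\,(p_s*G_1\mu)(x).
$$
Approximate $p_s$ in $L^1$ by $\phi\in C_c$. The function $\phi*G_1\mu=G_1*(\phi*\mu)$ vanishes at infinity, and the claim follows.

By Cauchy–Schwarz and (F1), for $s\le1$,
$$
|T_z(s)f(x)-P_sf(x)|\le c_z(\mathbb E_xA_s)^{1/2}\|f\|_\infty. \tag{6}
$$
Thus $P_sT_z(t-s)\to T_z(t)$ in norm as $s\downarrow0$. Convolution with $p_s\in L^1$ maps bounded sets to equicontinuous sets, so $T_z(t)$ does too. By (6) and the Arzelà–Ascoli theorem, $T_z-P_1$ is compact on $C_b$.

By the analytic Fredholm theorem, the spectrum of $T_z$ in $\{|\zeta|>1\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

*Step 2: locating the eigenvalues.* Let $z=\theta+i\eta$ and let $\zeta$ be such an eigenvalue. By Lemma 5, its eigenspace lies in $L^1\cap C_b\subset L^2$. This finite-dimensional space is invariant under $e^{-tH_z}$. It therefore contains $f\ne0$ with $H_zf=-\omega f$ and $e^\omega=\zeta$. Taking real parts in the form equation gives
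$$
\operatorname{Re}\omega\,\|f\|_2^2=\theta\mu(|f|^2)-\mathcal E(f)\le C(\theta)\|f\|_2^2.
$$
Hence $|\zeta|\le e^{C(\theta)}$, and equality forces $f$ to be a ground state of $H_\theta$.

The resolvent of $H_\theta$ is positivity improving, since $G_\lambda>0$. A ground state is therefore unique up to a scalar and can be taken positive a.e. [RS, §XIII.12].

*Step 3: conclusions.* We have $\|T_\theta^n1\|_\infty\ge\|T_\theta^n\|_{2\to2}=e^{nC(\theta)}$ and $C(\theta)>0$. So $T_\theta$ has an eigenvalue of modulus $e^{C(\theta)}$ on $C_b$. Since $T_\theta\ge0$ as an operator on $L^2$, this eigenvalue is $e^{C(\theta)}$, and its eigenspace is spanned by the ground state $u_\theta\in C_b\cap L^1$.

Also $e^{C(\theta)}u_\theta\ge P_1u_\theta>0$ everywhere. The eigenfunctional $f\mapsto\int u_\theta f$ does not vanish on $u_\theta$, which excludes a Jordan block. This proves (i).

If (ii) failed, $u_\theta$ would be an eigenfunction of both $H_\theta$ and $H_{\theta+i\eta}$. Subtracting the two equations gives $u_\theta\mu=c\,u_\theta\,dx$. Then $\mu=c\,dx$, which is impossible in $\mathcal K_0$.

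Analyticity of $C$ follows from (i) by perturbation theory. Since $\mu$ is not a multiple of $dx$, there is a real $v\in C_c^\infty$ with $\int u_\theta v\,dx=0$ and $\mu(u_\theta v)>0$. Put $q(v)=\mathcal E_{C(\theta)}(v)-\theta\mu(v^2)$. Testing with $u_\theta+\epsilon v$ gives, for $\epsilon$ of either sign,
$$
C(\theta+\epsilon)\ge C(\theta)+\epsilon\mu(u_\theta^2)+\epsilon^2\big(2\mu(u_\theta v)-q(v)\big)+O(|\epsilon|^3).
$$
The coefficient of $\epsilon^2$ is positive once $v$ is replaced by a small positive multiple. Hence $C''(\theta)>0$. ∎

**Proof of sufficiency in Theorem 2(a).** For $\mu\in\mathcal K_0$ we have $\rho_\pm=0$, because
$$
|B(0,1)|\,\mu(B(x,R))\le\int_{B(x,R+1)}\mu(B(y,1))\,dy.
$$
By Theorem 1(a), convexity and monotonicity, $C=0$ on $(-\infty,\theta_c]$. By Proposition 7, $C$ is analytic on $(\theta_c,\infty)$. If $J_2=\infty$, Theorem 1(c) gives $C'(\theta_c)=0$. A differentiable convex function is $C^1$. ∎

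**Proof of Theorem 4(a).** We use Nagaev's spectral method, which also underlies [KM, BSS]. By Proposition 7(iii), $C'$ maps $(\theta_c,\infty)$ bijectively onto $(a_c,a_*)$. Put $\sigma^2=C''(\theta)$ and $c_x=u_\theta(x)\int u_\theta$. Define
$$
n_t(dy)=e^{-tC(\theta)}\mathbb E_x[e^{\theta A_t};\,A_t-at\in dy],\qquad\varphi_t(\eta)=\int e^{i\eta y}n_t(dy).
$$

For $z$ near $\theta$, the leading eigenvalue $e^{C(z)}$ of $T_z$ and its projection $\pi_z$ are analytic, and the spectral gap is uniform. The identity $T_z(r)\pi_z=e^{rC(z)}\pi_z$ holds for real $z$, hence for complex $z$. Write $t=n+r$ with $n$ an integer and $0\le r<1$. For some $\delta>0$ we get, uniformly in $|\eta|\le\delta$,
$$
\varphi_t(\eta)=e^{t(C(\theta+i\eta)-C(\theta)-ia\eta)}\,\pi_{\theta+i\eta}1(x)+O(e^{-\delta t}).
$$
The exponent is $-t\sigma^2\eta^2/2+O(t|\eta|^3)$. Its real part is at most $-t\sigma^2\eta^2/4$ if $\delta$ is small. By Proposition 7(ii) and compactness, $\varphi_t$ is exponentially small on each set $\delta\le|\eta|\le N$.

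Thus $\sqrt t\int_{-N}^N|\varphi_t|\,d\eta$ is bounded in $t$. Dominated convergence gives
$$
\sqrt t\int w_v\,dn_t=\sqrt t\int\phi_v\varphi_t\,d\eta\longrightarrow\frac{c_x}{\sigma\sqrt{2\pi}}\int w_v\,dy.
$$
By Lemma 6, $\sqrt t\,n_t\to c_x(\sigma\sqrt{2\pi})^{-1}dy$ vaguely. Applying the same Fourier bound to translates of $w$ shows that $\sqrt t\,n_t([r,r+1])$ is bounded uniformly in $r\in\mathbb R$ and $t\ge1$. We can therefore pass to the limit in
$$
\sqrt t\,e^{tI(a)}\,\mathbb P_x(A_t>at)=\sqrt t\int_{(0,\infty)}e^{-\theta y}n_t(dy).
$$
The limit is $c_x/(\theta\sigma\sqrt{2\pi})$. ∎

## 5. The threshold for Green-tight measures

In Sections 5 and 6, $\mu\in\mathcal K_\infty$. By (F2), $\theta_c\ge\|G\mu\|_\infty^{-1}>0$. The $L^2$ compactness in the next proposition is known [Ta19, CT]; we include a short proof.

**Proposition 8.** For $\lambda\ge0$, the operator $K_\lambda$ is compact on $C_b$ and on $L^2(\mu)$. On both spaces, $K_\lambda\to K_0$ in norm as $\lambda\downarrow0$.

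Its spectrum on $C_b$ lies in $[0,\kappa(\lambda)]$. On both spaces, $\kappa(\lambda)$ is an algebraically simple eigenvalue, with projection
$$
\Pi_\lambda f=h_\lambda\,\mu(h_\lambda f),\qquad0<h_\lambda\in C_b\cap L^1(\mu),\quad\mu(h_\lambda^2)=1.
$$

*Proof.* Let $\mu_R$ be the restriction of $\mu$ to $\{|x|\le R\}$. Then $G\mu_R\to G\mu$ uniformly, and $\|G\mu_R-p_s*G\mu_R\|_\infty\le\varepsilon(s)$. Approximating $p_s$ in $L^1$ shows that $G\mu$ is a uniform limit of functions $\phi*G\mu_R$ with $\phi\in C_c^\infty$.

These functions have integrable Fourier transforms $\hat\phi\hat\mu_R/\psi$. Hence $G\mu$ vanishes at infinity. The operator $\lambda G_\lambda$ is a contraction on bounded functions, and its multiplier $\lambda/(\lambda+\psi)$ tends to $0$ a.e. Hence also
$$
\|K_0-K_\lambda\|_{\infty\to\infty}=\|\lambda G_\lambda*G\mu\|_\infty\to0.
$$
By symmetry this gives norm convergence on $L^2(\mu)$ too.

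Next, $\|K_\lambda-e^{-\lambda s}P_sK_\lambda\|_{\infty\to\infty}\le\varepsilon(s)$. So $K_\lambda$ maps the Borel functions bounded by $1$ to an equicontinuous family dominated by $G\mu$. This proves compactness on $C_b$.

Let $E$ be the finite-rank operator that takes $\mu$-averages over the cells of a fine partition of a large ball, and is zero outside the ball. Then $(1-E)K_\lambda$ has arbitrarily small norm on $L^\infty(\mu)$, and norm at most $2\|G\mu\|_\infty$ on $L^1(\mu)$. The Riesz–Thorin theorem gives compactness on $L^2(\mu)$.

An eigenfunction in $C_b$ with nonzero eigenvalue is determined by its values $\mu$-a.e. By Lemma 5 with $P=0$, it lies in $L^1(\mu)$, hence in $L^2(\mu)$. Its eigenvalue is therefore in $(0,\kappa(\lambda)]$. Since $\|K_\lambda^n1\|_\infty\ge\kappa(\lambda)^n$, the value $\kappa(\lambda)$ occurs.

The kernel is strictly positive, so this eigenvalue is simple on $L^2(\mu)$, with a positive eigenfunction. The eigenfunctional $f\mapsto\mu(h_\lambda f)$ excludes a Jordan block on $C_b$. ∎

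**Proof of Theorem 3.** Proposition 8 gives $h=h_0$ and $M<\infty$. Thus $\nu=h\mu$ is a finite measure, even if $\mu$ is infinite. In particular $\hat\nu$ is continuous and $\hat\nu(0)=M>0$. Put
$$
m_k=\int|\hat\nu|^2\psi^{-k}\,\bar d\xi.
$$
Then $m_1=\kappa(0)=1/\theta_c$ and $\|h\|_2^2=\theta_c^2m_2$. For $k\ge2$, $m_k$ is finite if and only if $J_k$ is finite.

Let $v_\lambda=(K_0-K_\lambda)h\in\mathcal F_e$, so that
$$
\hat v_\lambda=\frac{\lambda\hat\nu}{\psi(\psi+\lambda)}.
$$
Let $Q$ be the orthogonal projection onto $h^\perp$ in $L^2(\mu)$. Since $\|QK_0Q\|<\kappa(0)$, the operators $R_\lambda=(\kappa(\lambda)-QK_\lambda Q)^{-1}$ exist for small $\lambda$. They converge in norm to $R_0\ge0$.

Scale $h_\lambda$ to have the form $h+f$ with $f\perp h$. Applying $Q$ to the eigenvalue equation gives $f=-R_\lambda Qv_\lambda$. Pairing the equation with $h$ then gives
$$
\kappa(\lambda)=\int\frac{|\hat\nu|^2}{\psi+\lambda}\,\bar d\xi+\langle Qv_\lambda,R_\lambda Qv_\lambda\rangle_{L^2(\mu)}. \tag{7}
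$$

The trace map $\iota:\mathcal F_e\to L^2(\mu)$ is compact, because $\iota\iota^*=K_0$ is. A bounded sequence in $L^2(\psi\,\bar d\xi)$ that tends to $0$ a.e. tends to $0$ weakly. Apply these facts to $v_\lambda/\sqrt{r(\lambda)}$, for any positive function $r$. As $\lambda\downarrow0$,
$$
\mathcal E(v_\lambda)\le r(\lambda)\ \text{ and }\ \lambda^2=o(r(\lambda))\quad\Longrightarrow\quad\mu(v_\lambda^2)=o(r(\lambda)). \tag{8}
$$

The integral in (7) equals $m_1-r_1(\lambda)$, where
$$
r_1(\lambda)=\int|\hat\nu|^2\frac{\lambda}{\psi(\psi+\lambda)}\,\bar d\xi.
$$
We have $\mathcal E(v_\lambda)\le r_1(\lambda)$, and $r_1(\lambda)\ge c\lambda$ for $\lambda\le1$. By (7) and (8), $\kappa(0)-\kappa(\lambda)\sim r_1(\lambda)$. Hence
$$
\Theta(\lambda)-\theta_c\sim\theta_c^2\,r_1(\lambda). \tag{9}
$$

Suppose $J_2=\infty$. Each region $\{|\xi|>\epsilon\}$ contributes only $O(\lambda)=o(\Delta(\lambda))$ to $r_1$ and to $\Delta$. By continuity of $\hat\nu$, we get $r_1(\lambda)\sim M^2\Delta(\lambda)$. If instead $J_2<\infty$, then $r_1(\lambda)\sim m_2\lambda$. Both assertions of the theorem now follow from (2). ∎

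Under (R), polar coordinates give, for $\gamma\le1$,
$$
\theta_c^2\,r_1(\lambda)\sim L\int_0^1\frac{\lambda u^{\gamma-1}}{u+\lambda}\,du.
$$
This is asymptotic to $L_\gamma\lambda^\gamma$ if $\gamma<1$, and to $L\lambda\log(1/\lambda)$ if $\gamma=1$. Inverting proves (1).

Theorem 3(b) also proves necessity in Theorem 2(a). Indeed, if $J_2<\infty$, every nonzero bounded compactly supported density defines a measure in $\mathcal K_\infty$.

For Theorem 4(c) we need the next term in the expansion of $\Theta$.

**Lemma 9.** Assume (R) with $\gamma>1$, and put $\Xi(\lambda)=\theta_c+\lambda/a_c-\Theta(\lambda)$. As $\lambda\downarrow0$,
$$
\Xi(\lambda)\sim\begin{cases}L_\gamma\lambda^\gamma,&1<\gamma<2,\\ L\lambda^2\log(1/\lambda),&\gamma=2,\\ b\lambda^2,&\gamma>2,\end{cases} \tag{10}
$$
where $b>0$.

*Proof.* The integral in (7) equals $m_1-m_2\lambda+r_2(\lambda)$, where
$$
r_2(\lambda)=\int|\hat\nu|^2\frac{\lambda^2}{\psi^2(\psi+\lambda)}\,\bar d\xi\ge\mathcal E(v_\lambda). \tag{11}
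$$
If $\gamma\le2$, then $m_3=\infty$, so $\lambda^2=o(r_2)$. By (8), the last term of (7) is $o(r_2)$. Take reciprocals and use $\theta_c^2m_2=1/a_c$. This gives
$$
\Xi(\lambda)\sim\theta_c^2\,r_2(\lambda)\sim L\int_0^1\frac{\lambda^2u^{\gamma-2}}{u+\lambda}\,du,
$$
which proves the first two cases.

If $\gamma>2$, then $m_3<\infty$. In this case $v_\lambda/\lambda\to v$ in $\mathcal F_e$, where $\hat v=\hat\nu/\psi^2$. By (7),
$$
\kappa(\lambda)=m_1-m_2\lambda+\big(m_3+\langle Qv,R_0Qv\rangle\big)\lambda^2+o(\lambda^2).
$$
Taking reciprocals gives the third case, with
$$
b=\theta_c^3\big(m_1m_3-m_2^2+m_1\langle Qv,R_0Qv\rangle_{L^2(\mu)}\big). \tag{12}
$$
The Cauchy–Schwarz inequality $m_2^2\le m_1m_3$ is strict, since $\psi$ is not constant near $0$. Thus $b>0$. ∎

## 6. Below and at the phase transition

At $\theta_c$ the Feynman–Kac semigroup has no spectral gap, so the method of Section 4 does not apply. The operator $K_0$ does have a gap. We exploit it by using the value of $A$ as the time variable.

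Put $\tau_s=\inf\{t:A_t>s\}$. By continuity of $A$, we have $\{A_t>s\}=\{\tau_s<t\}$. Define
$$
F_\lambda(s)=\mathbb E_x[e^{-\lambda\tau_s};\tau_s<\infty],\qquad\Phi_\lambda(s)=e^{s\Theta(\lambda)}F_\lambda(s).
$$

**Proposition 10.** If $s\to\infty$ and $0\le\lambda\to0$, at arbitrary relative rates, then $\Phi_\lambda(s)\to Mh(x)$. Moreover, $\Phi_0(s)$ is bounded uniformly in $s\ge0$ and $x\in\mathbb R^d$.

*Proof.* We give a Wiener–Ikehara argument that is uniform in $\lambda$. Let $\mathbf e$ be an independent exponential time of rate $\lambda$, with $\mathbf e=\infty$ if $\lambda=0$. Then $F_\lambda(s)=\mathbb P_x(A_{\mathbf e}>s)$.

The Markov property and (F1) give Kac's formula $\mathbb E_xA_{\mathbf e}^n=n!\,K_\lambda^n1(x)$. Summing over $n$, we get for $0\le z<\Theta(\lambda)$
$$
\int_0^\infty e^{zs}F_\lambda(s)\,ds=(1-zK_\lambda)^{-1}K_\lambda1(x).
$$
Both sides are analytic in $\operatorname{Re}z<\Theta(\lambda)$, so the identity holds there.

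Write $K_\lambda=\kappa(\lambda)\Pi_\lambda+S_\lambda$ on $C_b$, and put $c_\lambda=\Pi_\lambda1(x)$. For $\operatorname{Re}p>0$ we obtain
$$
\int_0^\infty e^{-pr}(\Phi_\lambda(r)-c_\lambda)\,dr=U_\lambda(p):=\big(1-(\Theta(\lambda)-p)S_\lambda\big)^{-1}S_\lambda1(x).
$$
The spectrum of $S_\lambda$ is a compact subset of $[0,\kappa(\lambda))$. Hence $U_\lambda$ is continuous on $\operatorname{Re}p\ge0$.

By Proposition 8 and continuity of Riesz projections, $\Pi_\lambda\to\Pi_0$ and $S_\lambda\to S_0$ in norm. Thus $c_\lambda\to Mh(x)$, and $U_\lambda\to U_0$ uniformly on compact subsets of the imaginary axis.

For $\epsilon>0$, Fubini's theorem gives
$$
\int_0^\infty w_v(r-s)e^{-\epsilon r}(\Phi_\lambda(r)-c_\lambda)\,dr=\int\phi_v(\eta)e^{-i\eta s}U_\lambda(\epsilon-i\eta)\,d\eta. \tag{13}
$$
Let $\epsilon\downarrow0$. For $v=0$, monotone convergence shows that $w(\cdot-s)\Phi_\lambda$ is integrable. Dominated convergence then gives (13) with $\epsilon=0$ for every $v$.

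As $s\to\infty$ and $\lambda\to0$, the right side of (13) with $\epsilon=0$ tends to $0$. This follows from $U_\lambda\to U_0$ and the Riemann–Lebesgue lemma. By Lemma 6,
$$
\Phi_\lambda(s+y)1_{\{y>-s\}}\,dy\to Mh(x)\,dy\quad\text{vaguely}.
$$
Since $F_\lambda$ is nonincreasing,
$$
e^{-\delta\Theta(\lambda)}\Phi_\lambda(s+y)\le\Phi_\lambda(s)\le e^{\delta\Theta(\lambda)}\Phi_\lambda(s-y)\qquad(0\le y\le\delta\le s). \tag{14}
$$
Average over $y\in[0,\delta]$, pass to the limit, and let $\delta\downarrow0$. This proves the convergence.

For $\lambda=v=\epsilon=0$, the right side of (13) is bounded uniformly in $x$ and $s$, and so is $\Pi_01(x)$. Hence $\int_{s-1}^s\Phi_0(r)\,dr$ is uniformly bounded for $s\ge1$. Now (14) with $\delta=1$ gives the uniform bound for $s\ge1$. For $s<1$ we have $\Phi_0(s)\le e^{\theta_c}$. ∎

Let $\mathbb Q_s=\mathbb P_x(\,\cdot\mid\tau_s<\infty)$. As $s\to\infty$ and $\lambda\to0$, Proposition 10 gives
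$$
\mathbb P_x(A_t>s)=(1+o(1))\,Mh(x)e^{-\theta_cs}\,\mathbb Q_s(\tau_s<t), \tag{15}
$$
$$
\mathbb E_{\mathbb Q_s}e^{-\lambda\tau_s}=(1+o(1))\,e^{-s(\Theta(\lambda)-\theta_c)}. \tag{16}
$$

**Proof of Theorem 4(b).** By Theorem 3(b), $\Theta(\lambda)-\theta_c\sim\lambda/a_c$. Taking $\lambda=q/s$ in (16) shows that $\tau_s/s\to1/a_c$ in $\mathbb Q_s$-probability. If $s=at$ with $a<a_c$, then $\mathbb Q_s(\tau_s<t)\to1$. The tail asymptotics follow from (15).

Now fix $a'\in(0,a]$ and $\epsilon>0$. Put $s'=a't$ and $B=\{|\tau_{s'}/s'-1/a_c|>\epsilon\}$. The strong Markov property at $\tau_{s'}$ and the uniform bound in Proposition 10 give
$$
\mathbb P_x(B,\ \tau_{at}<\infty)\le c\,e^{-\theta_c(at-s')}\,\mathbb P_x(B,\ \tau_{s'}<\infty)=o(e^{-\theta_cat}).
$$
Also $\mathbb P_x(A_\infty>(a+\epsilon)t)=o(e^{-\theta_cat})$.

Thus, conditionally on $\{A_t>at\}$, we have $A_\infty/t\to a$ and $\tau_{a't}/t\to a'/a_c$ in probability, for each $a'\in(0,a]$. Apply this to a fine finite grid of values $a'$. Monotonicity of $A$ then gives the uniform convergence. ∎

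**Proof of Theorem 4(c).** We have $\ell_t\to\infty$ and $\ell_t=o(t)$, so $s\sim a_ct$. By (10), $s\,\Xi(q/\ell_t)\to q^\beta$ for every $q>0$. Put $Y_t=(\tau_s-s/a_c)/\ell_t$. By (16),
$$
\mathbb E_{\mathbb Q_s}e^{-qY_t}\to e^{q^\beta}=\mathbb Ee^{-qZ_\beta}\qquad(q>0).
$$

This implies $Y_t\Rightarrow Z_\beta$. Indeed, tilt all the laws by $e^{-y}$ and normalize. The moment generating functions then converge near $0$, so the tilted laws converge weakly. Removing the tilt gives vague convergence to a probability measure, hence weak convergence.

Finally, $\{\tau_s<t\}=\{Y_t<y\}$, and $Z_\beta$ has a continuous distribution. The first assertion follows from (15). The second is the case $y=0$, because $\mathbb P(Z_\beta\le0)=1/\beta$ [Be, Ch. VIII]. ∎

## 7. Signed measures: proof of Theorem 2(b)

Let $\mu=\mu^+-\mu^-=\sigma|\mu|$, where $\sigma=\pm1$ and $|\mu|\in\mathcal K_\infty$. By (F2) and the test functions $\phi_{R,x}$, we have $C\ge0$ everywhere and $C=0$ near $0$. So $\{C=0\}$ is a closed interval with $0$ in its interior. It has a finite endpoint, because $\mu\ne0$.

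By Proposition 8, the trace map $\mathcal F_e\to L^2(|\mu|)$ is compact. Where $C(\theta)>0$, Weyl's theorem shows that $-C(\theta)$ is an isolated eigenvalue of $H_\theta$. It is simple, since the resolvent is positivity improving. Thus $C$ is analytic there.

It remains to examine a finite endpoint $\theta_0$. Replacing $\mu$ by $-\mu$ if necessary, assume $\theta_0>0$. Then $q(u)=\mathcal E(u)-\theta_0\mu(u^2)$ is nonnegative on $\mathcal F_e$, and
$$
1/\theta_0=\sup\{\mu(u^2):u\in\mathcal F_e,\ \mathcal E(u)\le1\}.
$$
By compactness the supremum is attained. Taking the absolute value of a maximizer gives a nonzero $h\ge0$ with $q(h)=0$.

*Claim: any such $h$ lies in $L^2(dx)$ if and only if $J_2<\infty$.*

We have $h=\theta_0K(\sigma h)$, where $Kf=G(f|\mu|)$. Let $\chi=1_{\{|x|>R\}}$. For large $R$, the operator $\theta_0\chi K\chi\sigma$ has norm less than $1$ on both $L^1(|\mu|)$ and $L^2(|\mu|)$. Also
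$$
(1-\theta_0\chi K\chi\sigma)(\chi h)=\theta_0\chi K(\sigma(1-\chi)h)\in L^1(|\mu|)\cap L^2(|\mu|).
$$
The Neumann series gives $h\in L^1(|\mu|)$.

Let $A^-$ be the additive functional of $\mu^-$, and put $g(x)=\mathbb E_xe^{-\theta_0A^-_\infty}\in(0,1]$. The Markov property gives $1-g=\theta_0G(g\mu^-)$. Integrating against $h\mu$ yields $\mu(h)-\mu(gh)=\mu^-(gh)$. Hence
$$
\mu(h)=\mu^+(gh)>0,
$$
where positivity follows from $\mu^+(h^2)\ge\mathcal E(h)/\theta_0>0$. So $\hat h=\theta_0\widehat{h\mu}/\psi$ has a continuous numerator that does not vanish at $0$. Since $\int\psi|\hat h|^2\bar d\xi<\infty$, the claim follows.

If $J_2<\infty$, then $h\in\mathcal F$ and $C(\theta)\ge(\theta-\theta_0)\mu(h^2)/\|h\|_2^2$. Thus $C'(\theta_0+)>0=C'(\theta_0-)$.

If $J_2=\infty$, we follow Simon's compactness argument [Si]. Let $\theta_n\downarrow\theta_0$, with normalized ground states $u_n\ge0$. By (F2) they are bounded in $\mathcal F$, and
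$$
0\le C(\theta_n)+q(u_n)=(\theta_n-\theta_0)\mu(u_n^2)\to0.
$$
Every weak limit point $u\in\mathcal F$ is nonnegative and satisfies $q(u)=0$. By the claim, $u=0$. Compactness of the trace map gives $\mu(u_n^2)\to0$. Therefore $C(\theta_n)/(\theta_n-\theta_0)\to0$, and $C$ is differentiable at $\theta_0$. ∎
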